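\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\A}{\mathsf A}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\vk}{\varkappa}
\newcommand{\nn}{\mathbf n}
\allowdisplaybreaks

\begin{document}

\title[Transonic shocks in multidimensional nozzles]{On the Existence and Classification of Transonic Shocks for Steady Euler Flows in a Multidimensional Almost Flat Nozzle}
\author{Claude}
\date{Autonomous unpublished manuscript}

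\begin{abstract}
This paper studies transonic shocks for the full steady Euler system in an almost flat finite nozzle with prescribed receiver pressure. The dimension is any $n\ge2$, the cross section is any smooth bounded domain, and no symmetry is imposed. The shock solutions close to a normal shock, with fronts away from the ends of the nozzle, are shown to form one curve parametrized by the mean location of the front. The receiver pressure along this curve is expanded in the Lipschitz norm. It follows that a shock exists for every pressure in the open range found by Fang and Xin, without their non-degeneracy condition and without their restriction to two dimensions. Under non-degeneracy the solutions are counted exactly. The second term of the expansion shows that a non-constant receiver pressure fixes the shock in a straight duct, and that a strictly expanding nozzle can carry arbitrarily many shock solutions for one receiver pressure. The key step is to prove that the entropy is $C^{1,\beta}$ up to the edge where the shock meets the wall, although the velocity is only controlled in a H\"older norm there.
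\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about steady compressible Euler flows with one shock-front in a finite nozzle. The boundary conditions are those of Courant and Friedrichs \cite{CF}:
\begin{enumerate}
\item the incoming flow is given and supersonic;
\item the outgoing flow is subsonic and has a given pressure, the receiver pressure;
\item the velocity is tangent to the wall.
\end{enumerate}
In a straight duct a normal shock can stand at any cross section. The location of the shock in an almost flat nozzle must therefore be selected by the perturbation.

Fang and Xin \cite{FX} found the selection rule in two dimensions. If $\sigma\Theta$ is the angle of the wall, the rule is an equation
\[
R(s):=\int_0^L\Theta-K\int_0^s\Theta=P_* ,
\]
where $K>0$ is a constant and $P_*$ measures the mean perturbation of the receiver pressure. They constructed a shock near each root with $\Theta(s)\ne0$, for $\sigma$ below a threshold that depends on $1/|\Theta(s)|$. This leaves three questions. Does the rule hold for three-dimensional nozzles without symmetry? Is the condition $\Theta(s)\neq0$ needed for existence? Are there other solutions?

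We treat these questions together, in every dimension. For each mean location $s$ of the front there is exactly one mean receiver pressure $\Lambda(s)$ that admits a solution near the normal shock, and this solution is unique. Thus the solutions with mean receiver pressure $\lambda$ correspond one-to-one to the roots of $\Lambda(s)=\lambda$. We then compute $\Lambda$ with an error that is small together with its derivative. The leading term gives the rule of Fang and Xin. The next term locates the shock in a straight duct, where that rule is void.

The main difficulty in dimension $n\ge3$ is at the edge where the shock meets a curved wall. Already in two dimensions the flow is in general not $C^1$ there \cite{XYY}. For plane and axisymmetric flows one can straighten the streamlines with a stream function. In general this is not possible, and one needs derivatives of the streamline map and of the entropy. Weng and Xin \cite[Section 1]{WX} single out the streamlines of a merely H\"older velocity as the unsolved obstacle to general perturbations of a three-dimensional nozzle. Three facts overcome it here.
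\begin{itemize}
\item The gradient of the velocity blows up only at the edges, at a rate that is integrable along the nozzle. So the streamline map is $C^{1,\beta}$.
\item The shock meets the wall at a right angle, and its slope along the edge is more regular than its slope across the edge. The rough slope enters the entropy jump only through products of two factors that vanish on the edge. So the entropy is $C^{1,\beta}$.
\item The vorticity is then a sum of exterior products of gradients of $C^{1,\beta}$ functions, and it can be inverted without loss of derivatives.
\end{itemize}

We recall the closest earlier work. The theorem of \cite{FX} was extended to axisymmetric flows by Fang and Gao \cite{FG}, and to large swirl by Fang, Gao, Xiang and Zhao \cite{FGXZ}. Without symmetry, Chen \cite{Ch} and Chen and Yuan \cite{CY} treated straight three-dimensional ducts, with the front through a given point and the exit pressure given up to a constant. Weng and Yang \cite{WY} recently located three-dimensional shocks in a straight rectangular duct by a small external force. They assume a non-degeneracy condition, and compatibility conditions that allow reflection across the flat walls. For diverging nozzles, structural stability is due to Li, Xin and Yin \cite{LXY1,LXY2} in two dimensions and to Weng, Xie and Xin \cite{WXX} for axisymmetric perturbations. Weng and Xin \cite{WX} allowed three-dimensional perturbations of the data, with unperturbed flat walls. Fang, Gao and Xiang \cite{FGX} proved uniqueness in a slightly expanding plane nozzle with straight walls and constant receiver pressure. I know of no earlier existence theorem for the present problem with a general wall in three dimensions.

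Several ideas are borrowed. Fixing the position of the front and freeing a constant in the exit pressure is the device of \cite{Ch,CY}. The dependence of the exit pressure on the position was exploited in \cite{LXY1}. Obtaining the location from the solvability of an elliptic problem is the idea of \cite{FX}, and \cite{WY} stresses that this condition is conservation of mass. The representation of the vorticity is the classical one of Cauchy, Weber and Clebsch \cite{Se}. Moving a derivative inside the Helmholtz projection, as in Lemma \ref{lem:B}, is taken from Constantin \cite{Co}.

The paper is arranged as follows. Section 2 formulates the problem and states the results. Section 3 sets up an iteration for a fixed mean location of the front, and Section 4 proves that it converges. Section 5 computes $\Lambda$ and derives the admissible locations. Appendix A contains the linear estimates, and Appendix B constructs the supersonic flow.

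\section{Formulation and Main Results}

\subsection{The free boundary problem}

Let $n\ge2$. Points of $\R^n$ are written $(x,y)$ with $y\in\R^{n-1}$. Vectors are written $u=(u^0,u')$, and $e_0=(1,0)$. The state $U=(u,p,S)$ satisfies
\begin{equation}\label{euler}
\dv(\rho u)=0,\qquad \dv(\rho u\otimes u)+\nabla p=0,\qquad \dv(\rho uB)=0 .
\end{equation}
Here $p=e^S\rho^\gamma$ with $\gamma>1$, and $B=\frac12|u|^2+\mathfrak h$ with $\mathfrak h=\frac{\gamma p}{(\gamma-1)\rho}$. We have $d\mathfrak h=dp/\rho+T\,dS$ with $T=\mathfrak h/\gamma$. On a front with unit normal $N$ the Rankine--Hugoniot conditions are
\begin{equation}\label{RH}
[\rho u\cdot N]=0,\qquad [\rho(u\cdot N)u+pN]=0,\qquad [B]=0,
\end{equation}
and the entropy condition is $[p]=p_+-p_->0$.

Fix a normal shock $\bar U_\pm=(\bar u_\pm,\bar p_\pm,\bar S_\pm)$, with $\bar u_\pm=\bar q_\pm e_0$, $\bar q_\pm>0$, and $\bar U_-$ supersonic. Let $\bar m=\bar\rho_\pm\bar q_\pm$, let $\bar B$ be the common value of $B$, and let $M<1$ be the Mach number of $\bar U_+$. Fix also
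\[
\tfrac12<\alpha<1,\qquad 0<\beta\le2\alpha-1,\qquad 0<L_0<L/2,\qquad I=[L_0,L-L_0].
\]
Note that $\beta<\alpha$. H\"older norms are denoted by $\nm\cdot_\beta$ and $\nm\cdot_{k,\beta}$.

Let $D\subset\R^{n-1}$ be a bounded connected open set with $C^\infty$ boundary and outer unit normal $\nu$. The mean over $D$ is written $\av\cdot$. Let $h\in C^{2,\beta}([0,L]\times\p D)$ be small, with $h(0,\cdot)=0$. Let $D_x$ be the domain near $D$ bounded by $\{y+h(x,y)\nu(y):y\in\p D\}$. The nozzle and its relative change of area are
\[
\mathcal D=\{(x,y):0<x<L,\ y\in D_x\},\qquad a(x)=|D_x|/|D|-1 .
\]
The outer unit normal of the wall is $\nn$.

The supersonic flow does not depend on the shock, so we regard it as given. It is a solution $U_-\in C^{1,\beta}(\overline{\mathcal D})$ of \eqref{euler} with $u_-\cdot\nn=0$ on the wall, and it may be rotational. For uniform entrance data it is provided by \cite[Theorem 4.1]{FX} when $n=2$, and by Proposition \ref{prop:super} for smooth walls in every dimension. The receiver pressure is $\lambda+P(y)$, where $\lambda\in\R$, $P\in C^{1,\beta}(\R^{n-1})$ and $\av P=0$. We measure the data by $\vk$ and $\sigma$, where
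\[
\vk:=\nm h_{2,\beta}+\nm{U_--\bar U_-}_{1,\beta},\qquad \vk+\nm P_{1,\beta}\le\sigma .
\]

\medskip
\noindent\textbf{The Free Boundary Problem $(TS_\lambda)$.} Find a front crossing $\mathcal D$, and a subsonic state $U_+$ in the region $\mathcal D_+$ behind it, such that:
\begin{enumerate}
\item $U_+$ solves \eqref{euler} in $\mathcal D_+$, and $u_+\cdot\nn=0$ on the wall;
\item $U_-$ and $U_+$ satisfy \eqref{RH} and the entropy condition on the front;
\item $p_+=\lambda+P(y)$ on the exit $x=L$.
\end{enumerate}

\subsection{Coordinates and function spaces}

We use the classical fact that Cauchy data in $C^{k+1,\mu}\times C^{k,\mu}$ on the side of a smooth cylinder are attained by a $C^{k+1,\mu}$ function, with a corresponding bound. Let $\Xi\in C^{2,\beta}$ satisfy $\Xi=(0,h\nu)$ and $\p_\nu\Xi=\nn-(0,\nu)$ on $[0,L]\times\p D$. Multiply $\Xi^0$ by a cut-off function of $x$ that vanishes at $0$ and $L$ and equals $1$ on $[L_0/2,L-L_0/2]$. Then $F=\mathrm{id}+\Xi$ is a diffeomorphism of $[0,L]\times\overline D$ onto $\overline{\mathcal D}$. It preserves the entrance, the exit and the wall, and
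\begin{equation}\label{F}
\nm{F-\mathrm{id}}_{2,\beta}\le C\vk,\qquad \p_\nu F=\nn\ \text{ on }[L_0/2,L-L_0/2]\times\p D .
\end{equation}

Extend $\nu$ smoothly to $\overline D$, and put $\p_\nu=\nu\cdot\nabla_y$. The fields $Z_i=\p_{y^i}-\nu^i\p_\nu$ are tangent to $\p D$. With $Z=(Z_1,\dots,Z_{n-1})$ we have $\nabla_y=Z+\nu\,\p_\nu$.

Let $Q=(0,1)\times D$, with coordinates $(t,y)$ and side $\Sigma=[0,1]\times\p D$. On $Q$, let $r$ be the distance to the edges $\{0,1\}\times\p D$. On $D$, let $r$ be the distance to $\p D$. In both cases the space $X$ is defined by the norm
\[
\nm b_X=\nm b_\alpha+\nm{Zb}_\beta+\sup r^{1-\alpha}|\nabla b|
+\sup_{\xi\ne\xi'}\min\{r(\xi),r(\xi')\}^{1+\beta-\alpha}\frac{|\nabla b(\xi)-\nabla b(\xi')|}{|\xi-\xi'|^\beta}.
\]
This is the usual weighted H\"older norm, with one unweighted derivative along the edges added.

A front is the image under $F$ of a graph $x=\psi(y)$. Its \emph{mean location} is $s=\av\psi$. With $\Pi_\psi(t,y)=((1-t)\psi(y)+tL,y)$, the \emph{size} of a solution is
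\[
\nm{\nabla\psi}_{X(D)}+\nm{U_+\circ F\circ\Pi_\psi-\bar U_+}_{X(Q)} .
\]

\subsection{Main theorem, corollaries and remarks}

Let $\phi_i$, $i\geq1$, be the non-constant Neumann eigenfunctions of $D$, orthonormal for $\av\cdot$. Define $\kappa_i>0$ by $-\Delta\phi_i=(1-M^2)\kappa_i^2\phi_i$, and put $P_i=\av{P\phi_i}$. Set
\begin{align}
\Lambda_1(s)&=p_0+\frac{\bar m\bar q_+}{1-M^2}\bigl(a(L)-Ka(s)\bigr),\label{L1}\\
\Lambda_2(s)&=\frac{\gamma-1}{2\gamma\bar p_+}\sum_{i\ge1}P_i^2\Bigl(\frac1{\sinh^2(\kappa_i(L-s))}-K_2\Bigr),\label{L2}
\end{align}
where
\begin{gather*}
K=[\bar p]\Bigl(\frac{\gamma-1}{\gamma\bar p_+}+\frac1{\bar m\bar q_+}\Bigr),\qquad
K_2=\frac{2+(\gamma-1)M^4}{(\gamma-1)M^2(1-M^2)},\\
p_0=\Bigl\langle\frac{2\rho_-(u_-^0)^2-(\gamma-1)p_-}{\gamma+1}\Big|_{x=0}\Bigr\rangle .
\end{gather*}
The number $p_0$ is the mean pressure behind a plane shock at the entrance. It equals $\bar p_+$ if $U_-=\bar U_-$ there.

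\begin{thm}\label{main}
There are $\varepsilon_0,\sigma_0,C>0$, depending only on $\bar U_-$, $\gamma$, $D$, $L$, $L_0$, $\alpha$, $\beta$, such that the following holds for $\sigma\le\sigma_0$.
\begin{enumerate}
\item[(i)] For each $s\in I$ there is exactly one number $\lambda=\Lambda(s)$ for which $(TS_\lambda)$ has a solution with mean location $s$ and size at most $\varepsilon_0$. This solution is unique, its size is at most $C\sigma$, and $S_+,B_+\in C^{1,\beta}(\overline{\mathcal D_+})$.
\item[(ii)] The function $\Lambda$ is Lipschitz, and
\begin{equation}\label{expansion}
\nm{\Lambda-\Lambda_1-\Lambda_2}_{C^{0,1}(I)}\le C(\vk\sigma+\sigma^3).
\end{equation}
In particular $\nm{\Lambda-\Lambda_1}_{C^{0,1}(I)}\le C\sigma^2$.
\end{enumerate}
\end{thm}

In the corollaries, a \emph{solution} has mean location in $I$ and size at most $\varepsilon_0$. By the theorem, $(TS_\lambda)$ has a solution exactly when $\lambda$ lies in the compact interval $\Lambda(I)$.

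\begin{cor}\label{cor1}
Consider a family of data with $h=\sigma h_1+O(\sigma^2)$ in $C^{2,\beta}$, with $U_-=\bar U_-+O(\sigma)$ in $C^{1,\beta}$, and with $U_-=\bar U_-$ at $x=0$. Let the receiver pressure be $\bar p_++\sigma P_e$, where $P_e\in C^{1,\beta}(\R^{n-1})$. Put
\[
\Theta=\frac1{|D|}\int_{\p D}\p_xh_1,\qquad R(s)=\int_0^L\Theta-K\int_0^s\Theta,\qquad P_*=\frac{1-M^2}{\bar m\bar q_+}\av{P_e}.
\]
Then the following statements hold for all small $\sigma>0$.
\begin{enumerate}
\item[(a)] If $R-P_*$ has opposite signs at two given points of $I$, there is a solution with mean location between them. In particular, with $L_0$ chosen small, a solution exists whenever
\[
\min_{[0,L]}R<P_*<\max_{[0,L]}R .
\]
\item[(b)] Every solution satisfies $|R(s)-P_*|\le C\sigma$. There is none if $P_*\notin R(I)$.
\item[(c)] Let $s_*$ be a root of $R=P_*$ interior to $I$, with $\Theta(s_*)\ne0$. Exactly one solution has its mean location in a fixed neighbourhood of $s_*$, and $|s-s_*|\le C\sigma$. If all roots in $I$ are of this kind, the number of solutions equals the number of roots.
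\end{enumerate}
\end{cor}

\begin{cor}\label{cor2}
Let $\widehat P\in C^{1,\beta}(\R^{n-1})$ be non-constant on $D$, with $\av{\widehat P}=0$. Let $P=\sigma\widehat P$, and let the entrance state be $\bar U_-$.
\begin{enumerate}
\item[(a)] In the straight duct, for small $\sigma>0$, each $(TS_\lambda)$ has at most one solution. Let $\ell_*>0$ be the unique root of
\[
\sum_i\frac{\widehat P_i^{\,2}}{\sinh^2(\kappa_i\ell_*)}=K_2\av{\widehat P^{\,2}} .
\]
For $\lambda=\bar p_+$ and small $\sigma$, a solution exists if $L-\ell_*$ is interior to $I$, and then $s=L-\ell_*+O(\sigma)$. None exists if $L-\ell_*\notin I$.
\item[(b)] For every integer $k$ there is a smooth $h_1(x)$, with $h_1'>0$ on $(0,L]$, that has the following property. For all small $\sigma>0$, the strictly expanding nozzle $h=\sigma^2h_1$ carries at least $k$ solutions with the same receiver pressure.
\end{enumerate}
\end{cor}

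\begin{rem}
For $n=2$, $D=(0,1)$ and $\bar m=1$, the quantities $R$, $K$, $P_*$ are those of \cite{FX}, and Corollary \ref{cor1}(c) contains the existence assertion of the main theorem there. Part (a) needs no condition on $\Theta$ at the roots, so it covers straight portions and degenerate roots. In Corollary \ref{cor2}(a) with $\lambda=\bar p_+$ we have $P_*=\min R=\max R$. Thus the first-order data do not decide existence at the ends of the range.
\end{rem}

\begin{rem}
The classification is perturbative. It does not exclude solutions far from the normal shock, or fronts that approach the entrance or the exit. In particular it does not contain the uniqueness theorem of \cite{FGX}, which assumes no smallness of the subsonic flow. Corollary \ref{cor2}(b) is consistent with \cite{FGX} and with Corollary \ref{cor1}(c), because its receiver pressure is not constant and its wall slope is of order $\sigma^2$.
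\end{rem}

\section{The Iteration Scheme for a Given Mean Location}

Fix $s\in I$ and put $\ell=L-s$. Throughout, $\vk$ and $\epsilon$ are small, and constants are uniform in $s$. Vector fields on $Q$ are identified with one-forms by their components. For a vector field $u$ on $\mathcal D$ we write $u^\flat=\sum_k u^kdx^k$. The pull-back of a form to the face $t=0$ is denoted by $\iota^*$. Functions on $\mathcal D$ are evaluated at the point $\Phi$ defined below unless another argument is shown.

\subsection{The unknowns}

Let $\K_\epsilon$ be the set of pairs $\eta:\overline D\to\R$, $j:\overline Q\to\R^n$ with
\[
\av\eta=0,\quad \p_\nu\eta=0\text{ on }\p D,\quad j'\cdot\nu=0\text{ on }\Sigma,\quad \nm{\nabla\eta}_X+\nm j_X\le\epsilon .
\]
Let $H\eta$ be harmonic in $Q$, equal to $\eta$ at $t=0$ and to $0$ at $t=1$, with $\p_\nu H\eta=0$ on $\Sigma$. By Lemma \ref{lem:ell},
\begin{equation}\label{H}
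\nm{\nabla H\eta}_X\le C\nm{\nabla\eta}_X,\qquad\nm{H\eta}_{1,\beta}\le C\nm\eta_{1,\beta}.
\end{equation}
Define
\[
\psi=s+\eta,\qquad\Psi=s+\ell t+H\eta,\qquad\Phi(t,y)=F(\Psi(t,y),y).
\]
Then $\Phi$ maps $\overline Q$ diffeomorphically onto the closure of the region behind the front $\psi$. It is $C^{2,\beta}$ away from the edges, and $D\Phi\in X$. The unknown $j$ represents the mass flux through
\begin{equation}\label{J}
J:=\bar me_0+j=\rho\,(\det D\Phi)\,(D\Phi)^{-1}u .
\end{equation}
By the Piola identity, $\dv(\rho u)=0$ is equivalent to $\dv j=0$. The slip condition is equivalent to $j'\cdot\nu=0$.

\subsection{The entropy on the shock-front}

Let $\mathcal S(p_-,S_-,q)$ be the entropy behind a shock with upstream normal velocity $q$. It is smooth near the background values. For $(U_-,U,N)$ near $(\bar U_-,\bar U_+,e_0)$, the conditions \eqref{RH} are equivalent to
\begin{equation}\label{RH2}
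u-u_-\parallel N,\quad \rho u\cdot N=\rho_-u_-\cdot N,\quad B=B_-,\quad S=\mathcal S(p_-,S_-,u_-\cdot N).
\end{equation}
Indeed, the state behind the shock satisfies \eqref{RH2}. Since $M<1$, the implicit function theorem shows that \eqref{RH2} has only one solution near $\bar U_+$.

The front has the normal $\widetilde N=\mathsf M(1,-\nabla\eta)$, where $\mathsf M(y)=(DF)^{-\top}(\psi(y),y)$. Put
\[
S_0=\mathcal S\bigl(p_-,S_-,u_-\cdot\widetilde N/|\widetilde N|\bigr)\quad\text{on }t=0 .
\]
Although $\widetilde N$ is only in $X$, the function $S_0$ is better.

\begin{lem}\label{lem:S0}
For $(\eta,j)\in\K_\epsilon$ we have $\nm{S_0-\bar S_+}_{1,\beta}\le C(\vk+\epsilon^2)$.
\end{lem}

\begin{proof}
Write $\widetilde N=N_1-\chi N_2$, where
\[
N_1=\mathsf M(1,-Z\eta),\qquad N_2=\mathsf M(0,\nu),\qquad\chi=\p_\nu\eta .
\]
We have $\nm{\mathsf M-\mathrm{Id}}_{1,\beta}\le C\vk$. Since $Z\nabla\eta\in C^\beta$, we also have $\nm{Z\eta}_{1,\beta}\le C\epsilon$. So $N_1$ and $N_2$ are $C^{1,\beta}$, and
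\[
\nm{u_-\cdot N_1-\bar q_-}_{1,\beta}\le C\vk,\qquad\nm{|N_1|^2-1}_{1,\beta}\le C(\vk+\epsilon^2).
\]
On $\p D$ the vector $N_2$ is normal to the wall, and $\nn=DF(0,\nu)$ by \eqref{F}. Hence $N_2=\nn$ and $N_1\cdot\nn=-Z\eta\cdot\nu=0$ there. Therefore the three functions $\chi$, $u_-\cdot N_2$ and $N_1\cdot N_2$ vanish on $\p D$. Their $X$-norms are at most $C\epsilon$, $C\vk$ and $C(\vk+\epsilon)$. Now
\[
u_-\cdot\widetilde N=u_-\cdot N_1-\chi\,(u_-\cdot N_2),\qquad
|\widetilde N|^2=|N_1|^2-2\chi\,(N_1\cdot N_2)+\chi^2|N_2|^2 .
\]
By Lemma \ref{lem:X}(b), each term containing $\chi$ has $C^{1,\beta}$ norm at most $C(\vk+\epsilon^2)$. The claim follows because $\mathcal S$ is smooth.
\end{proof}

\subsection{The transported quantities and the vorticity}

By Lemma \ref{lem:tr}, define $S$ and the $\R^n$-valued map $\Gamma$ in $C^{1,\beta}(\overline Q)$ by
\[
J\cdot\nabla S=0,\quad J\cdot\nabla\Gamma=0,\qquad (S,\Gamma)=(S_0,\Phi)\text{ at }t=0 .
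\]
So $\Gamma$ is the point at which the streamline crosses the front. Put $B=B_-\circ\Gamma$. The relation \eqref{J} gives $\rho u$. The density is then the solution near $\bar\rho_+$ of
\begin{equation}\label{rho}
\frac{|\rho u|^2}{2\rho^2}+\frac\gamma{\gamma-1}e^S\rho^{\gamma-1}=B .
\end{equation}
It depends smoothly on $(\rho u,S,B)$ because $M<1$. This defines $u,p,T\in X(Q)$. Let $V=(D\Phi)^{-1}u$. Define $\tau,\vartheta\in C^{1,\beta}(\overline Q)$, vanishing at $t=0$, by $V\cdot\nabla\tau=T$ and $V\cdot\nabla\vartheta=1$. Equivalently,
\[
J\cdot\nabla\tau=\rho T\det D\Phi,\qquad J\cdot\nabla\vartheta=\rho\det D\Phi .
\]

Let $v=u_--\bar u_-$ and $q_*=\bar q_--\bar q_+>0$. With the operator $\B$ of Lemma \ref{lem:B}, set
\begin{align*}
w&=\B(\tau,S-\bar S_+)-\B(\vartheta,B-\bar B)+\sum_k\bigl\{\B(v^k\circ\Gamma,\Gamma^k)-\B(v^k\circ\Phi,\Phi^k)\bigr\},\\
\theta&=\Phi^*\bigl((u-u_-)^\flat\bigr)+q_*\,d\Psi-w .
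\end{align*}
The one-form $\theta\in X(Q)$ encodes the momentum equations and the tangential jump conditions.

\begin{lem}\label{lem:theta}
For $(\eta,j)\in\K_\epsilon$,
\begin{align}
V\lrcorner\,d\theta&=\Phi^*\bigl((u\cdot\nabla u+\nabla p/\rho)^\flat\bigr),\label{th1}\\
\iota^*\theta&=\iota^*\Phi^*\bigl((u-u_-)^\flat\bigr)+q_*\,d\eta .\label{th2}
\end{align}
Moreover $\theta'\cdot\nu=0$ on $\{0\}\times\p D$.
\end{lem}

\begin{proof}
At $t=0$ we have $\tau=\vartheta=0$ and $\Gamma=\Phi$. So the trace terms in Lemma \ref{lem:B} cancel in $dw$. Since $d\Phi^*u_-^\flat=\sum_k d(v^k\circ\Phi)\wedge d\Phi^k$, we get
\[
d\theta=d\Phi^*u^\flat-d\tau\wedge dS+d\vartheta\wedge dB-\sum_kd(v^k\circ\Gamma)\wedge d\Gamma^k .
\]
The field $V$ annihilates $S$, $B$ and $\Gamma$. Hence
\[
V\lrcorner\,d\theta=V\lrcorner\,d\Phi^*u^\flat-T\,dS+dB .
\]
This is \eqref{th1}, because $u\lrcorner\,du^\flat=(u\cdot\nabla u)^\flat-\frac12d|u|^2$ and $dB-T\,dS=\frac12d|u|^2+dp/\rho$. Formula \eqref{th2} follows from $\iota^*w=0$. On $\{0\}\times\p D$ we have $\p_\nu\eta=0$, and so $\p_\nu\Phi=\nn$. Both $u$ and $u_-$ are tangent to the wall, so \eqref{th2} vanishes on $\nu$.
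\end{proof}

\subsection{The linearized problem}

Put
\[
\A=\bar\rho_+\operatorname{diag}\Bigl(\frac{1-M^2}\ell,\ell,\dots,\ell\Bigr),\qquad k_0=\frac{1-M^2}{\bar q_+},\qquad P_L=P\circ F'(L,\cdot),
\]
and
\begin{gather*}
\F=\A\theta-j,\qquad
g_0=\bigl(\rho_-(\det DF)\,u_-\cdot\widetilde N-\bar m\bigr)\big|_{t=0},\\
g_1=\bigl(j^0+k_0(p-\bar p_+)\bigr)\big|_{t=1}.
\end{gather*}
The new flux is $j^*=\A\nabla f-\F$, where $f$ solves the Neumann problem
\begin{equation}\label{lin}
\begin{cases}
\dv j^*=0\ \text{ in }Q,\qquad (j^*)'\cdot\nu=0\ \text{ on }\Sigma,\\
(j^*)^0=g_0\ \text{ at }t=0,\\
(j^*)^0=g_1-k_0(P_L+\lambda-\bar p_+)\ \text{ at }t=1 .
\end{cases}
\end{equation}
This problem is solvable for exactly one $\lambda$, namely
\begin{equation}\label{lam}
\lambda=\bar p_+-\av{P_L}+k_0^{-1}\av{g_1-g_0}.
\end{equation}
We take this value, normalize $f$ by $\av{f(0,\cdot)}=0$, and put $\eta^*=f(0,\cdot)/q_*$. The iteration mapping is $\mathcal J_s(\eta,j)=(\eta^*,j^*)$.

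\section{Convergence of the Iteration}

Given two triples $(s,\eta,j)$ with $s\in I$ and $(\eta,j)\in\K_\epsilon$, let $\delta$ denote the difference of corresponding quantities. Put
\[
\mathsf d=\nm{\delta\eta}_{1,\beta}+\nm{\delta j}_\beta,\qquad
\mathsf e=(\vk+\epsilon)\,\mathsf d+(\vk+\epsilon^2)|\delta s| .
\]

\begin{lem}\label{lem:nl}
We have
\[
\nm{(\F,g_0,g_1)}_X\le C(\vk+\epsilon^2),\qquad\nm{\delta(\F,g_0,g_1)}_\beta\le C\mathsf e .
\]
\end{lem}

\begin{proof}
Call a quantity $b$ \emph{small} if $\nm b_{1,\beta}\le C(\vk+\epsilon^2)$ and $\nm{\delta b}_\beta\le C\mathsf e$. Call it \emph{bounded} if $\nm b_{1,\beta}\le C$ and $\nm{\delta b}_\beta\le C(\mathsf d+|\delta s|)$.

\emph{Step 1: the transported quantities.} By \eqref{H}, $\Psi$ is bounded. For $\phi\in C^{1,\beta}([0,L]\times\overline D)$, the mean value formula in $x$ gives
\[
\nm{\delta\phi(\Psi,y)}_\beta\le C\nm\phi_{1,\beta}\nm{\delta\Psi}_\beta .
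\]
Hence $\Phi$ is bounded, while $DF(\Psi,y)-\mathrm{Id}$ and $U_-\circ\Phi-\bar U_-$ are small. The functions $u_-\cdot\widetilde N-\bar q_-$ and $|\widetilde N|^2-1-|\nabla\eta|^2$ are polynomials in $\mathsf M-\mathrm{Id}$, $v$ and $\nabla\eta$. Each of their monomials contains a factor of the first two kinds. So $\nm{\delta S_0}_\beta\le C\mathsf e$, and $S_0-\bar S_+$ is small by Lemma \ref{lem:S0}.

The functions $S-\bar S_+$, $B-\bar B$ and $v\circ\Gamma$ solve $J\cdot\nabla b=0$ with small data at $t=0$. By Lemma \ref{lem:tr} they are small, and $\Gamma$ is bounded. Put
\[
z=(j,\nabla H\eta),\qquad\zeta=\bigl(DF(\Psi,y)-\mathrm{Id},\ U_-\circ\Phi-\bar U_-,\ S-\bar S_+,\ B-\bar B\bigr).
\]
Then $\nm z_X\le C\epsilon$, $\nm{\delta z}_\beta\le C\mathsf d$, and $\zeta$ is small. The quantities $D\Phi$, $\rho$, $u$, $p$, $T$ are smooth functions of $(\ell,z,\zeta)$. So $\tau$ and $\vartheta$ are bounded, again by Lemma \ref{lem:tr}. Each term of $w$ pairs a small function with a bounded one. By Lemma \ref{lem:B}, $w$ is small.

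\emph{Step 2: the linear terms cancel.} The quantities $\F+\A w$, $g_0$ and $g_1$ are smooth functions of $(\ell,z,\zeta)$. We evaluate these functions at $\zeta=0$. There $g_0=0$, and
\[
\rho u=\Bigl(\bar m+j^0+\frac{j'\cdot\nabla_y\Psi}{\p_t\Psi},\ \frac{j'}{\p_t\Psi}\Bigr),\qquad\theta+w=(D\Phi)^\top(u-\bar u_+).
\]
Linearizing \eqref{rho}, we find that up to $O(|z|^2)$,
\begin{equation}\label{linstate}
\rho u^0-\bar m=j^0,\qquad u-\bar u_+=\Bigl(\frac{j^0}{\bar\rho_+(1-M^2)},\frac{j'}{\bar\rho_+\ell}\Bigr),\qquad p-\bar p_+=-\frac{j^0}{k_0}.
\end{equation}
Hence $\A(\theta+w)-j$ and $g_1$ are $O(|z|^2)$ at $\zeta=0$. By Taylor's formula, each of $\F+\A w$, $g_0$, $g_1$ has the form
\[
\sum G_i\zeta_i+\sum G_{ik}z_iz_k,
\]
with $G_i,G_{ik}$ smooth in $(\ell,z,\zeta)$. Both estimates now follow from Step 1 and Lemma \ref{lem:X}(a).
\end{proof}

\begin{lem}\label{lem:fix}
There is $\epsilon_1>0$ such that, for small $\sigma$ and every $s\in I$, the mapping $\mathcal J_s$ has exactly one fixed point in $\K_{\epsilon_1}$. It lies in $\K_{C\sigma}$. Two such fixed points satisfy $\mathsf d\le C\sigma|\delta s|$.
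\end{lem}

\begin{proof}
Lemmas \ref{lem:nl} and \ref{lem:ell} give
\[
\nm{\nabla f}_X+\nm{\nabla\eta^*}_X+\nm{j^*}_X\le C_1(\sigma+\epsilon^2).
\]
On $\{0\}\times\p D$ we have $\F'\cdot\nu=0$ by Lemma \ref{lem:theta}. The condition on $\Sigma$ in \eqref{lin} then gives $\p_\nu\eta^*=0$. So $(\eta^*,j^*)$ satisfies the linear constraints in the definition of $\K_\epsilon$.

Consider two triples, with matrices $\A_1,\A_2$ and potentials $f_1,f_2$. Then
\[
\delta j^*=\A_1\nabla\delta f-(\delta\F-\delta\A\,\nabla f_2),
\]
and $\delta f$ solves a problem of the form \eqref{lin}. By \eqref{lam}, $|\delta\lambda|\le C\mathsf e$. The $C^\beta$ estimate of Lemma \ref{lem:ell} gives, after enlarging $C_1$,
\begin{equation}\label{contr}
\nm{\delta\eta^*}_{1,\beta}+\nm{\delta j^*}_\beta\le C_1(\vk+\epsilon)\,\mathsf d+C_1(\sigma+\epsilon^2)|\delta s| .
\end{equation}
Choose $\epsilon_1$ small with $C_1\epsilon_1\le\frac14$. Let $C_1\sigma\le\min\{\frac14,\frac12\epsilon_1\}$. For $2C_1\sigma\le\epsilon\le\epsilon_1$, the map $\mathcal J_s$ sends $\K_\epsilon$ into itself and contracts $\mathsf d$ by the factor $\frac12$. The set $\K_\epsilon$ is complete for $\mathsf d$, by the Arzel\`a--Ascoli theorem and lower semicontinuity of the norms. Apply the contraction principle with $\epsilon=\epsilon_1$ and with $\epsilon=2C_1\sigma$. The last assertion is \eqref{contr} with $\epsilon=2C_1\sigma$.
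\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The map $\Pi_\psi^{-1}\circ(\Psi,y)$ and its inverse satisfy the hypotheses of Lemma \ref{lem:X}(c). So we may measure the size with $\Phi$ in place of $F\circ\Pi_\psi$, at the cost of a constant factor.

\emph{Existence.} At the fixed point, $j^*=j$ means $\theta=df$, and $\eta^*=\eta$ means $\iota^*\theta=q_*d\eta$. By \eqref{th1}, $u\cdot\nabla u+\nabla p/\rho=0$. By \eqref{lin}, $\dv(\rho u)=0$ and the slip condition holds. Since $B$ is transported, \eqref{euler} follows.

On the front, \eqref{th2} gives $u-u_-\parallel N$. The condition $j^0=g_0$ is the second relation in \eqref{RH2}, and the other two hold by construction. The last line of \eqref{lin} reads $p=\lambda+P$ on the exit. The size is at most $C\sigma$, so the flow is subsonic and $[p]>0$. The functions $S$, $B$ and the diffeomorphism $\Phi$ are $C^{1,\beta}$, which gives the regularity of $S_+$ and $B_+$. We define $\Lambda(s)$ by \eqref{lam}.

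\emph{Uniqueness.} Consider a solution of some $(TS_\lambda)$ with mean location $s$ and size at most $\varepsilon_0$. Put $\eta=\psi-s$. At the edge of the front, $u_+-u_-$ is non-zero, parallel to $\widetilde N$, and tangent to the wall. Hence
\[
0=\widetilde N\cdot\nn=\widetilde N\cdot DF(0,\nu)=-\p_\nu\eta .
\]
So $\Phi$ is defined, and we define $j$ by \eqref{J}. Then $(\eta,j)\in\K_{C(\varepsilon_0+\vk)}\subset\K_{\epsilon_1}$ if $\varepsilon_0$ and $\sigma_0$ are small. The functions $S_+$ and $B_+$ are constant on streamlines and satisfy \eqref{RH2}. By uniqueness in Lemma \ref{lem:tr} and in \eqref{rho}, the state built from $(\eta,j)$ in Section 3 is $U_+\circ\Phi$. Lemma \ref{lem:theta} now gives $V\lrcorner\,d\theta=0$ and $\iota^*\theta=q_*d\eta$.

Take a closed $C^1$ curve in $Q$ and move it back along the streamlines to the face $t=0$. It sweeps out a $C^1$ surface that avoids the edges, and $d\theta$ vanishes on this surface. By Stokes' formula, the integral of $\theta$ over the curve equals the integral of $q_*d\eta$ over a closed curve in $D$, which is zero. So $\theta=df$, and we can arrange $f(0,\cdot)=q_*\eta$. Then $j=\A\nabla f-\F$, and $j$ satisfies \eqref{lin} with the given $\lambda$. Hence $\lambda$ satisfies \eqref{lam}, and $(\eta,j)$ is the fixed point of $\mathcal J_s$.
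\end{proof}

\section{The Admissible Locations of the Shock-Front}

We now let $s$ vary along the curve of solutions. The symbol $\OO(\mu)$ denotes a function of $s\in I$ whose supremum and Lipschitz constant are at most $C\mu$. Its values may be functions on a fixed domain, measured in the sup norm. By Lemmas \ref{lem:nl} and \ref{lem:fix},
\begin{equation}\label{orders}
\eta,\ z=\OO(\sigma),\qquad\zeta,\ \F,\ g_0,\ g_1=\OO(\vk+\sigma^2),
\end{equation}
and these bounds hold even in $C^\beta$. In particular $U_+\circ\Phi-\bar U_+=\OO(\sigma)$.

\subsection{The expansion of the receiver pressure}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Write $q=\bar q_+$ and $\bar{\mathfrak h}=\frac{q^2}{(\gamma-1)M^2}$, the enthalpy of $\bar U_+$.

\emph{Step 1: a pointwise identity.} For any state put $m=\rho u^0$ and $E=(m,\ mu^0+p,\ mB)$. Let a tilde denote the deviation from the value at $\bar U_+$, and write $\tilde u=u^0-q$. We have the exact relations
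\begin{gather*}
\widetilde E_2-q\widetilde E_1=m\tilde u+\tilde p,\qquad\bar m\tilde u=m\tilde u-\tilde m\tilde u,\\
\widetilde E_3=\tfrac12q^2\tilde m+qm\tilde u+\tfrac12m|u-\bar u_+|^2+\tfrac\gamma{\gamma-1}(q\tilde p+\bar p_+\tilde u+\tilde p\tilde u).
\end{gather*}
Substituting the first two into the third gives
\begin{equation}\label{ident}
c_0\,\tilde p=\mathcal L(\widetilde E)+\mathcal R,\qquad c_0=\bar{\mathfrak h}(1-M^2)/q,
\end{equation}
where
\begin{align*}
\mathcal L(E)&=\tfrac12q^2E_1+(q+\bar{\mathfrak h}/q)(E_2-qE_1)-E_3,\\
\mathcal R&=\tfrac12m|u-\bar u_+|^2+\tfrac\gamma{\gamma-1}\,\tilde u\,\bigl(\tilde p-\bar p_+\tilde m/\bar m\bigr).
\end{align*}

\emph{Step 2: the balance laws.} Let $\av\cdot_0$ and $\av\cdot_L$ be the means over the entrance and the exit. Integrate \eqref{euler} over the two regions and use \eqref{RH}. This gives
\[
(1+a(L))\av E_L=\av E_0+(0,\mathcal W,0),\qquad\mathcal W=-\frac1{|D|}\int_{\rm wall}p\,\nn^0 .
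\]
Parametrize the wall by $F$, which preserves $x$ there, and write $-|D|^{-1}\nn^0\,dA=\varpi(x,y)\,dx\,dA_{\p D}$. Then $\nm\varpi_{C^1}\le C\vk$ and $\int_{\p D}\varpi(x,\cdot)=a'(x)$. For $y\in\p D$, \eqref{orders} shows that the three integrals
\[
\int_0^\psi(p_--\bar p_-)\varpi\,dx,\qquad
\int_0^1(p_+\circ\Phi-\bar p_+)\varpi(\Psi,y)\p_t\Psi\,dt,\qquad
\int_s^{s+\eta}\varpi\,dx
\]
are $\OO(\vk\sigma)$. Hence $\mathcal W=\bar p_+a(L)-[\bar p]a(s)+\OO(\vk\sigma)$, and
\[
\av{\widetilde E}_L=\av{\widetilde E}_0-\bar m\,a(L)\,(1,q,\bar B)-[\bar p]\,a(s)\,(0,1,0)+\OO(\vk\sigma).
\]
The state behind a plane shock at the entrance has the same flux $E$ as $U_-$, and it is within $C\vk$ of $\bar U_+$. Applying \eqref{ident} to it gives $\mathcal L(\av{\widetilde E}_0)=c_0(p_0-\bar p_+)+O(\vk^2)$. Moreover,
\[
-\frac{\bar m\,\mathcal L(1,q,\bar B)}{c_0}=\frac{\bar mq}{1-M^2},\qquad
\frac{[\bar p]\,\mathcal L(0,1,0)}{c_0}=[\bar p]\,\frac{1+(\gamma-1)M^2}{1-M^2}=\frac{\bar mqK}{1-M^2}.
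\]
Finally $\av p_L=\Lambda(s)+O(\vk\sigma)$, with an error independent of $s$. Averaging \eqref{ident} over the exit therefore gives
\begin{equation}\label{almost}
\Lambda=\Lambda_1+c_0^{-1}\av{\mathcal R}_L+\OO(\vk\sigma).
\end{equation}

\emph{Step 3: the quadratic term.} Let $\dot f$ solve \eqref{lin} with $\F=0$, $g_0=g_1=0$, $\lambda=\bar p_+$, and $P$ in place of $P_L$. Separation of variables gives
\[
\dot f=-\sum_i\frac{P_i\cosh(\kappa_i\ell t)}{\bar m\kappa_i\sinh(\kappa_i\ell)}\,\phi_i .
\]
We have $\nm{P_L-P}_\beta\le C\vk\sigma$, and $\Lambda-\bar p_+=\OO(\vk+\sigma^2)$ by \eqref{lam} and \eqref{orders}. Apply Lemma \ref{lem:ell} to $f-\dot f$, and to its differences in $s$ as in the proof of \eqref{contr}. We get $j=\A\nabla\dot f+\OO(\vk+\sigma^2)$. By \eqref{linstate}, at $t=1$ and up to $\OO(\vk+\sigma^2)$,
\[
\tilde p=P,\qquad\tilde m=-k_0P,\qquad\tilde u=-P/\bar m,\qquad u'=\nabla_y\dot f .
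\]
Also $\av{|\nabla_y\dot f(1,\cdot)|^2}=\bar m^{-2}(1-M^2)\sum_i P_i^2\coth^2(\kappa_i\ell)$. Hence, up to $\OO(\vk\sigma+\sigma^3)$,
\[
\av{\mathcal R}_L=\frac1{\bar m}\sum_iP_i^2\Bigl(\frac12+\frac{1-M^2}2\coth^2(\kappa_i\ell)-\frac\gamma{\gamma-1}-\frac{1-M^2}{(\gamma-1)M^2}\Bigr).
\]
The bracket equals $\frac12(1-M^2)\bigl(\sinh^{-2}(\kappa_i\ell)-K_2\bigr)$, and $\frac{1-M^2}{2\bar mc_0}=\frac{\gamma-1}{2\gamma\bar p_+}$. So the right-hand side is $c_0\Lambda_2$. With \eqref{almost} this proves \eqref{expansion}. The last assertion follows from $\Lambda_2=\OO(\sigma^2)$.
\end{proof}

\subsection{Existence and the number of solutions}

\begin{proof}[Proof of Corollary \ref{cor1}]
Here $\lambda=\bar p_++\sigma\av{P_e}$, $p_0=\bar p_+$, and $a(x)=\sigma\int_0^x\Theta+O(\sigma^2)$ in $C^1$. By Theorem \ref{main}, the solutions correspond one-to-one to the roots in $I$ of an equation
\[
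R(s)+e_\sigma(s)=P_*,\qquad\nm{e_\sigma}_{C^{0,1}(I)}\le C\sigma .
\]
This gives (b), and (a) follows from the intermediate value theorem. In (c), $|R'|=K|\Theta|$ is bounded below near $s_*$. So $R+e_\sigma$ is strictly monotone there and crosses $P_*$ within $C\sigma$ of $s_*$. If all roots are of this kind, they are finite in number. Outside their neighbourhoods $|R-P_*|$ is bounded below, so there are no further solutions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $\widehat\Lambda_2$ be given by \eqref{L2} with $\widehat P$ in place of $P$. It is smooth on $(-\infty,L)$ with positive derivative. It tends to a negative limit as $s\to-\infty$, and to $+\infty$ as $s\to L$. So $L-\ell_*$ is its only zero.

(a) Here $\vk=0$, so $\Lambda=\bar p_++\sigma^2\widehat\Lambda_2+\OO(\sigma^3)$. For small $\sigma$ this is strictly increasing on $I$, and all assertions follow.

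(b) Fix $0<c<\min_I\widehat\Lambda_2'$ and a large $\omega$. Choose a smooth $h_1(x)$ that vanishes to infinite order at $0$, has $h_1'>0$ on $(0,L]$, and satisfies
\[
\frac{\bar m\bar q_+K}{1-M^2}\,\frac{|\p D|}{|D|}\,h_1'(s)=\widehat\Lambda_2'(s)+c\cos\omega s\qquad\text{on }I .
\]
For $h=\sigma^2h_1$, Proposition \ref{prop:super} gives $U_-$ with $\vk\le C\sigma^2$. By \eqref{expansion}, for some constant $c'$,
\[
\Lambda(s)=\bar p_++\sigma^2\bigl(c'-c\,\omega^{-1}\sin\omega s\bigr)+\OO(\sigma^3).
\]
If $\omega$ is large and then $\sigma$ is small, $\Lambda$ takes the value $\bar p_++\sigma^2c'$ at least $k$ times.
\end{proof}

\appendix

\section{Linear Problems in a Cylinder with Edges}

\subsection{The space $X$}

\begin{lem}\label{lem:X}
\begin{enumerate}
\item[(a)] $X$ is a Banach algebra. It contains $C^{1,\beta}$ and is preserved by composition with smooth functions, with bounds on bounded sets. Restriction to $t=0$ or $t=1$ maps $X(Q)$ boundedly into $X(D)$.
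\item[(b)] If $b\in C^\alpha$ vanishes where $r=0$ and $c\in X$, then $\nm{b\nabla c}_\beta\le C\nm b_\alpha\nm c_X$. If $b,c\in X$ both vanish where $r=0$, then $\nm{bc}_{1,\beta}\le C\nm b_X\nm c_X$.
\item[(c)] Let $\mathcal T(t,y)=(\mathcal T^0(t,y),y)$ be a $C^{1,\alpha}$ diffeomorphism of $\overline Q$ that is the identity at $t=0$ and $t=1$. Then $\nm{b\circ\mathcal T}_X\le C\nm b_X$, where $C$ depends on the $C^{1,\alpha}$ norms of $\mathcal T^{\pm1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the product and chain rules.

For (b), normalize the norms to $1$. Then $|b|\le r^\alpha$ and $|b\nabla c|\le r^{2\alpha-1}\le Cr^\beta$. Take two points with $r:=r(\xi)\le r(\xi')$. If $|\xi-\xi'|\ge r$, both values of $b\nabla c$ are at most $C|\xi-\xi'|^\beta$. Otherwise their difference is at most
\[
\bigl(r^\alpha r^{\alpha-1-\beta}+r^{\alpha-\beta}r^{\alpha-1}\bigr)|\xi-\xi'|^\beta\le C|\xi-\xi'|^\beta ,
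\]
because $\beta\le2\alpha-1$. The second assertion follows from $\nabla(bc)=b\nabla c+c\nabla b$.

In (c), $r\circ\mathcal T$ is comparable to $r$, so only the tangential derivative needs attention. We have
\[
Z(b\circ\mathcal T)=\bigl(Zb+((Z\mathcal T^0)\circ\mathcal T^{-1})\,\p_tb\bigr)\circ\mathcal T .
\]
The function $Z\mathcal T^0$ is $C^\alpha$ and vanishes at $t=0,1$, so (b) applies.
\end{proof}

\subsection{An elliptic problem}

Let $\A=\operatorname{diag}(A_0,A_1,\dots,A_1)$, with $A_0,A_1$ in a compact subset of $(0,\infty)$. Consider weak solutions of
\begin{equation}\label{ell}
\dv(\A\nabla f-\F)=0\text{ in }Q,\qquad(\A\nabla f-\F)'\cdot\nu=0\text{ on }\Sigma,
\end{equation}
with one of the following conditions at $t=i\in\{0,1\}$:
\begin{itemize}
\item[(N)] $(\A\nabla f-\F)^0=g_i$, where $\av{g_0}=\av{g_1}$;
\item[(D)] $f=b_i$, where $A_1\p_\nu b_i=\F'\cdot\nu$ on $\{i\}\times\p D$.
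\end{itemize}

\begin{lem}\label{lem:ell}
Let $\nm\cdot$ be the norm of $X$, or of $C^\mu$ with $0<\mu<1$. The problem has a solution, unique up to a constant in case \textup{(N)} and unique in case \textup{(D)}. It satisfies
\begin{align*}
\nm{\nabla f}&\le C\Bigl(\nm\F+\sum_i\nm{g_i}\Bigr)&&\text{in case \textup{(N)}},\\
\nm{\nabla f}&\le C\Bigl(\nm\F+\sum_i(\nm{b_i}_{C^0}+\nm{\nabla b_i})\Bigr)&&\text{in case \textup{(D)}}.
\end{align*}
\end{lem}

\begin{proof}
The Lax--Milgram lemma gives existence, uniqueness and an $H^1$ bound. We use the local Schauder theory near a smooth boundary \cite{GT,Li}, in two forms. For divergence equations with $C^\mu$ coefficients and $C^\mu$ flux data, and with $C^\mu$ conormal data or $C^{1,\mu}$ Dirichlet data, weak solutions are $C^{1,\mu}$. If all these data have one more derivative, the solutions are $C^{2,\mu}$. Both statements come with the usual local estimates. Normalize the norm of the data to $1$.

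\emph{Step 1: the $C^\mu$ estimate.} Subtract from $f$ a $C^{1,\mu}$ function $f_\sharp$ with $A_1\p_\nu f_\sharp=\F'\cdot\nu$ on $\Sigma$. This reduces the problem to the case $\F'\cdot\nu=0$ on $\Sigma$, and $\p_\nu b_i=0$ on $\p D$ in case (D). Only a neighbourhood of an edge point needs an argument. Use normal coordinates for $\p D$, one of which is $\varrho=\operatorname{dist}(y,\p D)$. The coefficient matrix is smooth and does not couple $\varrho$ with the other variables. Reflect the $\varrho$-component of the flux datum oddly across $\varrho=0$, and reflect everything else evenly. We obtain a conormal or Dirichlet problem in a half ball with flat boundary $t=i$. Its coefficients are Lipschitz, its flux and conormal data are $C^\mu$, and its Dirichlet data are $C^{1,\mu}$. The first form of the Schauder estimate gives the claim.

\emph{Step 2: the weighted terms.} Let the data be in $X$. By Step 1, $\nm{\nabla f}_\alpha\le C$. Fix $\xi_0\in\overline Q$ with $r_0=r(\xi_0)>0$. For a fixed small $c$, the ball of radius $cr_0$ about $\xi_0$ meets at most one of $\Sigma$, $\{t=0\}$, $\{t=1\}$. Let $\hat f$ be $f$ minus its first-order Taylor polynomial at $\xi_0$. In this ball $|\hat f|\le Cr_0^{1+\alpha}$ and $|\nabla\hat f|\le Cr_0^\alpha$, and these bounds also control the boundary data of $\hat f$. We have $\dv(\A\nabla\hat f)=\dv\F$. The function $\dv\F$, the first derivatives of the Neumann data, and the second derivatives of the Dirichlet data are bounded by $Cr_0^{\alpha-1}$. Their $C^\beta$ seminorms are bounded by $Cr_0^{\alpha-1-\beta}$. The rescaled $C^{2,\beta}$ estimate gives the same two bounds for $\nabla^2f$ in the ball of half the radius. For pairs of points farther apart, the weighted seminorm is controlled by the bound on $|\nabla^2f|$.

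\emph{Step 3: the tangential derivatives.} Let $\varphi_\varsigma$ be the flow of one field $Z_k$, acting on $\overline Q$ with $t$ fixed. The function $f_\varsigma=f\circ\varphi_\varsigma$ solves a problem of the form \eqref{ell}. With $\mathsf J=\det D\varphi_\varsigma$, its coefficients and data are
\[
\A_\varsigma=\mathsf J\,(D\varphi_\varsigma)^{-1}\A(D\varphi_\varsigma)^{-\top},\qquad
\F_\varsigma=\mathsf J\,(D\varphi_\varsigma)^{-1}\F\circ\varphi_\varsigma,
\]
and $\mathsf J\,g_i\circ\varphi_\varsigma$ or $b_i\circ\varphi_\varsigma$. So $(f_\varsigma-f)/\varsigma$ solves \eqref{ell} with the matrix $\A$ and the flux datum
\[
\varsigma^{-1}\bigl(\F_\varsigma-\F-(\A_\varsigma-\A)\nabla f_\varsigma\bigr).
\]
This datum is bounded in $C^\beta$ uniformly in $\varsigma$, because $\F$, $Z_k\F$ and $\nabla f$ are. In the same way the data at the ends are bounded in $C^\beta$ in case (N), and in $C^{1,\beta}$ in case (D). The compatibility conditions hold, since the difference quotient is a solution in $C^1(\overline Q)$. Step 1 with $\mu=\beta$ gives $\nm{\nabla Z_kf}_\beta\le C$ in the limit $\varsigma\to0$. The commutator of $\nabla$ and $Z_k$ has order one, so $\nm{Z_k\nabla f}_\beta\le C$.
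\end{proof}

\subsection{Transport equations}

\begin{lem}\label{lem:tr}
Let $J=\bar me_0+j$, with $\nm j_X$ small and $j'\cdot\nu=0$ on $\Sigma$. The streamlines of $J$ define a $C^{1,\beta}$ diffeomorphism $\mathcal Y(t,y)=(t,Y(t,y))$ of $\overline Q$ with $Y(0,y)=y$. For $G\in X(Q)$ and $b_0\in C^{1,\beta}(\overline D)$, the problem
\[
J\cdot\nabla b=G,\qquad b(0,\cdot)=b_0
\]
has a unique solution in $C^0(\overline Q)\cap C^1(Q)$, and $\nm b_{1,\beta}\le C(\nm{b_0}_{1,\beta}+\nm G_X)$. For two such problems, with solutions $b_1$ and $b_2$,
\[
\nm{\delta b}_\beta\le C\bigl(\nm{\delta b_0}_\beta+\nm{\delta G}_\beta+\nm{\delta j}_\beta\nm{b_2}_{1,\beta}\bigr).
\]
\end{lem}

\begin{proof}
Let $W=j'/J^0$ and $\underline t=\min\{t,1-t\}$. Since $r\ge\underline t$,
\[
\nm{\nabla_yW(t,\cdot)}_{C^0}\le C\underline t^{\,\alpha-1},\qquad\nm{W(t,\cdot)}_{1,\beta}\le C\underline t^{\,\alpha-1-\beta}.
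\]
Both bounds are integrable in $t$, because $\beta<\alpha$. As $W$ is tangent to $\p D$, the equation $\p_tY=W(t,Y)$ has a unique flow, which preserves $\overline D$ and $\p D$. Apply Gronwall's inequality to $\p_tD_yY=\nabla_yW(t,Y)D_yY$. It bounds $D_yY$, its inverse, and its $C^\beta$ seminorm in $y$, uniformly in $t$. The first displayed bound shows that $D_yY$ is $C^\alpha$ in $t$. Also $\p_tY\in C^\alpha(\overline Q)$. So $\mathcal Y$ and $\mathcal Y^{-1}$ are bounded in $C^{1,\beta}$.

The solution is given by
\[
b\circ\mathcal Y=b_0+\int_0^t(G/J^0)\circ\mathcal Y\,dt' .
\]
The function $G/J^0$ satisfies the same two bounds as $W$, with the factor $\nm G_X$. This gives the $C^{1,\beta}$ estimate. The formula also gives $\nm b_\beta\le C(\nm{b_0}_\beta+\nm G_\beta)$. Applying this to $J_1\cdot\nabla\delta b=\delta G-\delta j\cdot\nabla b_2$ proves the last estimate.
\end{proof}

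\subsection{A primitive of the vorticity}

\begin{lem}\label{lem:B}
There is an antisymmetric bilinear map $\B$, from pairs of functions in $C^{1,\beta}(\overline Q)$ to one-forms, such that
\[
\iota^*\B(b,c)=0,\qquad d\B(b,c)=db\wedge dc-db_0\wedge dc_0 ,
\]
where $b_0(y)=b(0,y)$ and $c_0(y)=c(0,y)$. It satisfies
\[
\nm{\B(b,c)}_{1,\beta}\le C\nm b_{1,\beta}\nm c_{1,\beta},\qquad
\nm{\B(b,c)}_\beta\le C\nm b_\beta\nm c_{1,\beta}.
\]
By antisymmetry, the last estimate also holds with $b$ and $c$ exchanged.
\end{lem}

\begin{proof}
Extend $b$ and $c$ to functions supported in a fixed ball of $\R^n$. Use a linear operator that is bounded on both $C^\beta$ and $C^{1,\beta}$; reflections in $t$ and then across $\p D$ provide one. Let $\mathcal N$ be the Newtonian potential, with $\Delta\mathcal N=\mathrm{Id}$. Put
\[
\omega_k=\sum_i\p_i\mathcal N(\p_ib\,\p_kc-\p_kb\,\p_ic)=b\,\p_kc-\p_k\mathcal N\dv(b\nabla c).
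\]
The operator $\nabla^2\mathcal N$ is bounded on H\"older spaces of functions supported in the ball \cite[Chapter 4]{GT}. So the first expression gives antisymmetry and the $C^{1,\beta}$ bound. The second gives $d\omega=db\wedge dc$ and the $C^\beta$ bound. Take $\B(b,c)=\omega-\sum_{k\ge1}\omega_k(0,y)\,dy^k$.
\end{proof}

\section{The Supersonic Flow}

\begin{prop}\label{prop:super}
Let $h_1\in C^\infty([0,L]\times\p D)$ vanish to infinite order at $x=0$, and let $h=\sigma h_1$. For small $\sigma$ there is a solution $U_-\in C^2(\overline{\mathcal D})$ of \eqref{euler} with $u_-\cdot\nn=0$ on the wall, $U_-=\bar U_-$ at $x=0$, and $\nm{U_--\bar U_-}_{C^2}\le C\sigma$.
\end{prop}

\begin{proof}
The argument is the standard one for quasilinear wave equations. Extend $h_1$ by zero to $x<0$, and smoothly with compact support to $x>L$. As in Section 2.2, but without the cut-off, choose a smooth diffeomorphism $\widetilde F$ from $\R\times\overline D$ onto the extended nozzle. We can arrange that $\widetilde F=\mathrm{id}$ for $x\le0$, that $\p_\nu\widetilde F=\nn$ on the whole wall, and that $\widetilde F-\mathrm{id}=O(\sigma)$ in every $C^k$.

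We seek a potential flow with $S=\bar S_-$, $B=\bar B$, $u=\nabla\phi$ and $\phi\circ\widetilde F=\bar q_-x+\varphi$. With $c$ the sound speed, \eqref{euler} reduces to $(u\otimes u-c^2\mathrm{Id}):\nabla^2\phi=0$. In the new variables, for $x\le L+1$, the problem is
\begin{equation}\label{wave}
\p_x^2\varphi-c_1\Delta_y\varphi-\sum e^{ik}\p_i\p_k\varphi=e,\qquad\p_\nu\varphi=0\text{ on }\p D,\qquad\varphi=0\text{ for }x\le0 .
\end{equation}
Here $c_1>0$ is a constant and $e^{00}=0$. The functions $e^{ik}$ and $e$ are smooth in $(x,y,\nabla\varphi)$. Together with their derivatives, $e$ and $e^{ik}(x,y,0)$ are $O(\sigma)$, and $e$ vanishes for $x\le0$. The principal matrix is a multiple of $(D\widetilde F)^{-1}(u\otimes u-c^2\mathrm{Id})(D\widetilde F)^{-\top}$. On the wall, if $\p_\nu\varphi=0$, it maps $(0,\nu)$ to a multiple of itself. So the boundary condition is the conormal one.

Fix an integer $l\ge n+3$, and put $|\varphi|_l(x)=\sum_{k\le l}\nm{\p_x^k\varphi(x,\cdot)}_{H^{l-k}(D)}$. Evaluate the coefficients at a smooth $\tilde\varphi$ that satisfies the two side conditions in \eqref{wave} and $\sup_x|\tilde\varphi|_{l+1}\le\epsilon$. Then $|e^{ik}|_l\le C(\sigma+\epsilon)$ and $|e|_l\le C\sigma$. We obtain a linear second-order hyperbolic equation with smooth coefficients, a homogeneous conormal condition, and a smooth source vanishing for $x\le0$. Such a problem has a smooth solution $\varphi$ vanishing for $x\le0$ \cite{Ik}.

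For $k\le l$, the function $\p_x^k\varphi$ satisfies the same boundary condition. Differentiate the equation $k$ times in $x$ and multiply by $\p_x^{k+1}\varphi$. No boundary term appears, and Gronwall's inequality gives
\[
\nm{\p_x^k\varphi(x)}_{L^2}+\nm{\nabla\p_x^k\varphi(x)}_{L^2}\le C\sigma+C(\sigma+\epsilon)\sup|\varphi|_{l+1}.
\]
For $k=l-1,\dots,0$ in turn, the Neumann estimate for $\Delta_y$ bounds $\nm{\p_x^k\varphi}_{H^{l+1-k}}$ by $C\nm{\p_x^{k+2}\varphi}_{H^{l-1-k}}$ plus the same right-hand side. Hence $\sup|\varphi|_{l+1}\le C_2\sigma$ when $\sigma+\epsilon$ is small.

Take $\epsilon=C_2\sigma$. The energy estimate for a difference shows that $\tilde\varphi\mapsto\varphi$ contracts $\sup_x|\cdot|_1$ by a factor $C\sigma$. By interpolation and Sobolev embedding, the iterates converge in $C^3$ to a solution of \eqref{wave} with $\nm\varphi_{C^3}\le C\sigma$.
\end{proof}

\end{document}
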